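# On the $\mathcal U_q[sl(2)]$ Temperley-Lieb reflection matrices with boundary degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the invertible, irreducible solutions of the boundary Yang-Baxter equation of the spin-$s$ Temperley-Lieb model whose entries are operators on a boundary space of any finite dimension $d$. Away from roots of unity, each one is a restriction of a Sklyanin dressing of an elementary solution, built from a single operator with a quadratic relation. For $s\ge1$ and every $d$ we find irreducible elementary solutions with $(N_s-3)d^2+3$ free parameters. Here $N_s=2s(s+1)+1$ for integer $s$ and $N_s=2s(s+1)+3/2$ for half-integer $s$. The case $d=1$ is the known c-number result. For $d\ge2$, almost none of these solutions is contained in a dressed c-number solution.

*Keywords:* integrable spin chains, reflection equation, boundary impurities.

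## 1 Introduction

A solution of the Yang-Baxter equation

$$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)\tag{1.1}$$

defines an integrable chain, with $R_i$ acting on the sites $i,i+1$, each a copy of a space $V$. Integrable ends are described by the reflection equation [1, 2]

$$R_1(u-v)K(u)R_1(u+v)K(v)=K(v)R_1(u+v)K(u)R_1(u-v).\tag{1.2}$$

Here $K(u)$ acts on $W\otimes V$, where $V$ is the first site and $W$ is a boundary space of dimension $d$. The case $d=1$ describes a boundary field and $d>1$ a quantum impurity.

For the spin-$s$ Temperley-Lieb model [3], Lima-Santos [4] found solutions with $d=1$ and $N_s$ free parameters, and extended them to other representations in [5]. Avan, Kulish and Rollet [6] classified the constant c-number solutions for every rank-one Temperley-Lieb generator and Baxterized them. They treated Hadamard-type generators in [7]. The Baxterization comes from the Hecke and blob algebras [8–11] and also makes sense for operator entries.

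Further operator solutions are obtained by Sklyanin's dressing [2], followed by the projection of Frahm and Slavnov [12]. Completeness results concern other $R$ matrices. Molev and Ragoucy [13] treated the rational $gl(n)$ reflection algebras. For $s=\frac12$ the problem is related to the $q$-Onsager algebra [14], whose finite-dimensional irreducible modules with diagonalizable generators were classified by Ito and Terwilliger [15]. We know of no corresponding result for the Temperley-Lieb model with $s\ge1$.

Here we prove completeness for all $s$ and all finite $d$ (Theorem 1). We assume no regularity, rationality or diagonalizability. We also extend the parameter count of [4] to every $d$, and show that for $s\ge1$ the c-number solutions do not suffice as building blocks (Theorem 2). The proof combines the boundary bootstrap [16] with the shift operators of Sklyanin's separation of variables [17]. Its main step is to construct quantities that decrease along the bootstrap.

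Section 2 fixes the model. Section 3 derives the general solution, Section 4 studies the elementary ones, and Section 5 concludes.

## 2 The model

Let $V=\mathbb C^n$ with $n=2s+1\ge2$, and put

$$\cup=\sum_{i=-s}^s(-q)^i|i,-i\rangle,\qquad \cap=\sum_{i=-s}^s(-q)^i\langle i,-i|.\tag{2.1}$$

The map $\cup_i$ inserts $\cup$ as two new sites $i,i+1$, and $\cap_i$ contracts these sites. They satisfy

$$\cap_i\cup_{i\pm1}=1,\qquad \cap_i\cup_i=\delta=2\cosh\eta .\tag{2.2}$$

The Temperley-Lieb generators are $U_i=\cup_i\cap_i$, and

$$R_i(u)=x_1(u)+x_2(u)U_i,\qquad x_1(u)=\frac{\sinh(\eta-u)}{\sinh\eta},\quad x_2(u)=\frac{\sinh u}{\sinh\eta}.\tag{2.3}$$

Here $\delta=(-1)^{2s}[2s+1]_q$. The sign is immaterial, since $U\to-U$, $\eta\to\eta+i\pi$ leaves $R$ unchanged. Section 3 uses only (2.2), so it covers all the rank-one generators of [5, 6].

**Throughout, $p=e^\eta$ is not a root of unity.** For $s\ge1$ this includes every $q>0$, in particular the isotropic chains.

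Under this assumption $\delta\ne0$ and the Jones-Wenzl projectors $P_k$ on $V^{\otimes k}$ exist [18]. They obey $P_k\cup_i=0$ and $\cap_iP_k=0$, and $1-P_k$ is a combination of nonempty words in the $U_i$, with coefficients depending only on $p$. They are nonzero, since $P_k$ fixes $v^{\otimes k}$ whenever $\cap(v\otimes v)=0$.

For $A\in\operatorname{End}(W\otimes V)$ define

$$\operatorname{Tr}A=\cap_1A\cup_1\in\operatorname{End}W,\qquad\text{so that}\quad U_1AU_1=(\operatorname{Tr}A)U_1 .\tag{2.4}$$

Every $A$ is uniquely the sum of an element of $\operatorname{End}W$ and an operator with $\operatorname{Tr}=0$. Applying $[U_1,A]$ to $\cup_1$ shows that this commutator vanishes only for $A\in\operatorname{End}W$.

We also need a *spanning property*. If $b(a\delta+b)\ne0$, the coefficients of $a+bU_1$ with respect to the second site span $\operatorname{End}V$. Indeed,

$$\cap_2(a+bU_1)Y_2\cup_2=a\operatorname{Tr}Y+bY^\vee,\qquad Y^\vee=\cap_1Y_2\cup_2 .$$

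The map $Y\mapsto Y^\vee$ is bijective and fixes $1$, so the right side is a bijective function of $Y$.

## 3 The reflection matrices

A *solution* is a finite-dimensional space $W$ with a matrix $K(u)$, meromorphic on a connected open set, such that (1.2) holds and $\det K\not\equiv0$. We identify solutions that differ by a scalar function. A subspace $W'$ is *invariant* if every $K(u)$ preserves $W'\otimes V$. Invariant subspaces and their quotients are again solutions. A solution is *irreducible* if it has no invariant subspace other than $0$ and $W$.

Suppose $E\in\operatorname{End}(W\otimes V)$ satisfies the blob relations

$$E^2=\lambda E,\qquad \operatorname{Tr}E=\kappa,\qquad \lambda,\kappa\in\mathbb C .\tag{3.1}$$

Insert $K=f(u)+\sinh(2u)E$ in (1.2) and use (2.4). The difference of the two sides is

$$\frac{\sinh2u\,\sinh2v}{\sinh\eta}\,\big(\zeta(u)-\zeta(v)\big)\,[U_1,E],\qquad \zeta(u)=f(u)-\frac{\lambda\cosh(\eta-2u)-\kappa\cosh2u}{2\sinh\eta}.$$

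Unless $E$ is a number, (1.2) therefore holds exactly when $\zeta$ is constant:

$$K(u)=\zeta+\frac{\lambda\cosh(\eta-2u)-\kappa\cosh2u}{2\sinh\eta}+\sinh(2u)\,E .\tag{3.2}$$

This is the solution of [8, 10]. We call it *elementary*. It includes $K=1$.

The *dressing* $W[\theta]$ of a solution is the solution [2] with boundary space $W\otimes V$ and matrix

$$K^\theta(u)=R_1(u-\theta)K(u)R_1(u+\theta).\tag{3.3}$$

We write $W[\theta_1,\dots,\theta_L]$ for its iteration.

**Theorem 1.** *For every irreducible solution $(W,K)$ there are an irreducible elementary solution $(W_0,K_0)$ and numbers $\theta_1,\dots,\theta_L$, with $L\ge0$, such that $K(u)$ is, up to a scalar function and a change of basis in $W$, the restriction of*

$$R_L(u-\theta_L)\cdots R_1(u-\theta_1)\,K_0(u)\,R_1(u+\theta_1)\cdots R_L(u+\theta_L)\tag{3.4}$$

*to an invariant subspace of $W_0\otimes V^{\otimes L}$.*

Conversely, every such restriction is a solution. The rest of this section proves the theorem.

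### 3.1 Intertwiners

Equation (1.2) says that $K(v):W[-v]\to W[v]$ is an intertwiner. By (1.1), so is $R_1(\theta_1-\theta_2):W[\theta_1,\theta_2]\to W[\theta_2,\theta_1]$. From (2.2) and (2.3),

$$\cap_1R_2(w)R_1(w-\eta)=x_2(w)x_1(w-\eta)\,\cap_2 .$$

The same identity holds with the site labels $1,2$ exchanged, and for $\cup$ with the factors in reverse order. Consequently

$$K^{\theta,\theta+\eta}(u)\cup_1=\rho_\theta(u)\cup_1K(u),\qquad \cap_1K^{\theta+\eta,\theta}(u)=\rho_\theta(u)K(u)\cap_1,\tag{3.5}$$

where $\rho_\theta(u)=x_2(u-\theta)x_1(u-\theta-\eta)x_2(u+\theta+\eta)x_1(u+\theta)=\rho_{-\theta-\eta}(u)$.

Call $W'$ a *neighbour* of $W$ if it is an irreducible quotient of some $W[\theta]$. In particular, any irreducible quotient of the image of a nonzero $K(v)$ is a neighbour.

**Lemma 1.** *If $W$ is irreducible and Theorem 1 holds for one of its neighbours, it holds for $W$.*

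*Proof.* Let $T:W[\theta]\to W'$ be the quotient map. The map $T\cup_1:W\to W'[\theta+\eta]$ is nonzero by (2.2). By (3.5) it intertwines up to a scalar function, so it is injective. Now dress the embedding of $W'$ once more. ∎

The next argument is modelled on [19].

**Lemma 2.** *Let $W$ be irreducible. If $K(\theta)$ is finite and invertible and $\sinh2\theta\,\sinh(2\eta-2\theta)\ne0$, then $W[\theta]$ is irreducible.*

*Proof.* Let $Q\subset W\otimes V$ be invariant. Since $K^\theta(\theta)=K(\theta)R_1(2\theta)$,

$$R_1(2\theta)(Q\otimes V)\subset (K(\theta)^{-1}Q)\otimes V .$$

The spanning property gives $Q\subset\operatorname{End}(V)Q\subset K(\theta)^{-1}Q$. The outer spaces have equal dimensions, so $Q=W'\otimes V$ for some $W'\subset W$. By (3.3), $W'$ is invariant. ∎

### 3.2 Polynomial form

From now on $W$ is irreducible. Put

$$x=e^{2u},\qquad z(x)=\frac xp+\frac px,\qquad \sigma(x)=x-x^{-1}.$$

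By Lemma 2 and Schur's lemma, for generic $v$ the intertwiners $W[-v]\to W[v]$ are the multiples of $K(v)$. They are defined by linear equations whose coefficients are Laurent polynomials in $e^{2v}$. The rank of this system over $\mathbb C(e^{2v})$ equals its generic rank. Hence we may take $K$ rational in $x$. Schur's lemma also shows that

$$K(x)K(1/x)=\Gamma(x)\tag{3.6}$$

is a nonzero scalar function.

Next consider the composite map

$$W[u-\eta]\xrightarrow{\cup_2}W[u-\eta,-u,\eta-u]\xrightarrow{R_1(2u-\eta)}W[-u,u-\eta,\eta-u]\xrightarrow{K(u)}W[u,u-\eta,\eta-u]\xrightarrow{\cap_1}W[\eta-u].$$

It is an intertwiner because $\rho_{-u}=\rho_{u-\eta}$, so it is proportional to $K(\eta-u)$. Write $K=F+\sigma G$ with $F\in\operatorname{End}W$ and $\operatorname{Tr}G=0$. The composite equals

$$x_1(2u-\eta)K(u)+x_2(2u-\eta)\operatorname{Tr}K(u)=\frac{\sinh2u}{\sinh\eta}\Big(F(x)+\sigma(p^2/x)G(x)\Big).$$

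Thus the ratios of the entries of $(F,G)$ are invariant under $x\to p^2/x$, and are rational in $z$. After clearing denominators,

$$K(x)=F(z)+\sigma(x)G(z),\tag{3.7}$$

where $F$ and $G$ are polynomials without a common zero. In particular $K(x)$ can vanish only at $x=\pm1$, and then only to first order.

Let $m\ge-1$ be the least integer with $\deg G\le m$ and $\deg F\le m+1$. Then $K=Xx^{m+1}+\dots+\bar Xx^{-m-1}$, where

$$X=p^{-m-1}(F_{m+1}+pG_m)\ne0,\qquad \bar X=p^{m+1}(F_{m+1}-p^{-1}G_m).$$

Put $\tau=p\operatorname{Tr}X$. These formulas give $\tau-X=p^{-2m}\bar X$, so (3.6) implies

$$X(\tau-X)=(\tau-X)X=\Delta\in\mathbb C .\tag{3.8}$$

**Lemma 3.** *If $m\le0$, then $K$ is elementary.*

*Proof.* For $\theta=0$ and $\theta=i\pi/2$ we have $K^\theta=K^{-\theta}$ and $K(\theta)=F(\pm\delta)\in\operatorname{End}W$. By (1.2) these operators commute with $K^\theta(u)$, hence with $K(u)$, so they are numbers. As $\deg F\le1$, the polynomial $F$ is scalar. The operator $G$ is constant, and (3.6) gives it a quadratic equation with numerical coefficients. Subtracting a root from $G$ gives an operator satisfying (3.1). ∎

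### 3.3 A commuting family

Let $S=\bigoplus_jS_j$ be the tensor algebra of $V$ modulo the relation $\cup=0$. This algebra and the exact sequence below are familiar from noncommutative projective lines [20] and Temperley-Lieb subproduct systems [21].

Put $M(W)=W\otimes S$, abbreviated to $M$. Let $\pi:M(W\otimes V)\to M(W)$ be the natural quotient map, and let $\iota:M(W)\to M(W\otimes V)$ be induced by $\cup_1$. By the definition of $S$, the map $\pi$ is onto in positive degrees and

$$\operatorname{Ker}\pi=\operatorname{Im}\iota .\tag{3.9}$$

For $A\in\operatorname{End}(W\otimes V)$ put $A^\sharp=\pi A\iota$. This operator is right $S$-linear and raises the degree by two. It vanishes for $A\in\operatorname{End}W$.

Let $A'=(a+bU_1)A(a'+b'U_1)$, with boundary space $W\otimes V$. Then

$$\pi A'^\sharp=ab'\,A^\sharp\pi,\qquad A'^\sharp\iota=a'b\,\iota A^\sharp .\tag{3.10}$$

To see this, note that $A'^\sharp$ is induced by $A'\cup_2=(a+bU_1)(a'\cup_2A+b'A\cup_1)$. Modulo the images of all $\cup_i$, only $ab'A\cup_1$ survives. After composing with $\cup_1$ on the right, only $a'b\cup_1A\cup_1$ survives modulo the images of the $\cup_i$ with $i\ge2$.

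We now label dressings by $y=e^{2\theta}$. Put

$$B(x)=K(x)^\sharp=\sigma(x)G(z)^\sharp,\qquad B^y(x)=K^y(x)^\sharp,\qquad \epsilon(x,y)=\frac{z(1/y)-z(x)}{4\sinh^2\eta}.$$

Since $\epsilon(x,y)=x_1(u-\theta)x_2(u+\theta)$, equations (3.10) and (1.2) give

$$\pi B^y(x)=\epsilon(x,y)B(x)\pi,\qquad B^y(x)\iota=\epsilon(x,1/y)\iota B(x),\qquad B^y(x)K(y)=K(y)B^{1/y}(x).\tag{3.11}$$

Placing the last identity between $\pi$ and $\iota$ gives $B(x)B(y)=B(y)B(x)$. This step does not use irreducibility.

Let $\mathcal A=\mathcal A(W)$ be the commutative algebra generated by the $B(x)$, graded so that they have degree one. It is finitely generated and does not depend on the normalization of $K$.

**Lemma 4.** *The Krull dimension of $\mathcal A$ is at most one. Hence $\dim\mathcal A_j$ equals a constant $\ell(W)$ for large $j$.*

*Proof.* Let $\mathfrak p$ be a minimal prime, $\mathbb F$ the algebraic closure of the fraction field of $\mathcal A/\mathfrak p$, and $\chi:\mathcal A\to\mathbb F$ the natural map. Put $\beta(z)=\chi(G(z)^\sharp)$. If $\beta=0$, then $\mathcal A/\mathfrak p=\mathbb C$. Otherwise it suffices to show that all roots of $\beta$ lie in $\mathbb C$, for then the leading coefficient of $\beta$ generates $\mathcal A/\mathfrak p$.

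By $S$-linearity, evaluation on a basis of $W$ embeds $\mathcal A$ in $M^{\oplus d}$. So $M_{\mathfrak p}\ne0$. Since $\mathfrak p\mathcal A_{\mathfrak p}$ is nilpotent, $M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}\ne0$. There is thus a nonzero functional $\varphi_0:M\to\mathbb F$ with $\varphi_0G(z)^\sharp=\beta(z)\varphi_0$. As $\beta\ne0$, it is nonzero in arbitrarily high degrees. We extend scalars to $\mathbb F$ and identify functionals that agree in all large degrees.

Suppose $\beta(z(y_0))=0$ with $y_0\notin\mathbb C$, so that $y_0$ is transcendental. Put $y_r=p^{2r}y_0$ and note that $z(1/y_r)=z(y_{r+1})$. We construct nonzero functionals $\varphi_r$ with

$$\varphi_rG(z)^\sharp=\beta(z)\,\frac{z-z(y_r)}{z-z(y_0)}\,\varphi_r .\tag{3.12}$$

Given $\varphi_r$, we have $\varphi_r\pi K(y_r)\iota=0$. By (3.9) there is a unique $\varphi_{r+1}$ with

$$\varphi_{r+1}\pi=\varphi_r\pi K(y_r).$$

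It is nonzero because $\Gamma(y_r)\ne0$. Multiplying on the right by $B^{1/y_r}(x)$ and using (3.11) gives (3.12) for $r+1$. The eigenvalues in (3.12) are distinct, so the $\varphi_r$ are linearly independent.

On the other hand, $y_r^*=p^2/y_r=1/y_{r-1}$ has the same value of $z$ as $y_r$. By (3.7),

$$\sigma(y_r^*)K(y_r)-\sigma(y_r)K(y_r^*)=\big(\sigma(y_r^*)-\sigma(y_r)\big)F(z(y_r)).$$

Apply $\varphi_r\pi$ and use (3.6). For $r\ge1$ this gives

$$\sigma(y_r^*)\varphi_{r+1}=\sigma(y_r)\Gamma(y_{r-1})\varphi_{r-1}+\big(\sigma(y_r^*)-\sigma(y_r)\big)\varphi_rF(z(y_r)).$$

Since $\sigma(y_r^*)\ne0$, all the $\varphi_r$ lie in the span of $\varphi_0\operatorname{End}W$ and $\varphi_1\operatorname{End}W$. This space has dimension at most $2d^2$, a contradiction. ∎

### 3.4 The case where $X^\sharp$ is not nilpotent

**Lemma 5.** *If $m\ge1$ and $X^\sharp$ is not nilpotent, then $W$ has a neighbour $W'$ with $\ell(W')<\ell(W)$.*

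*Proof.* Consider the characters $\chi:\mathcal A\to\mathbb C$ for which $\beta_\chi(z)=\chi(G(z)^\sharp)$ is not identically zero. By Lemma 4 there are finitely many $\beta_\chi$ up to scale. One of them has degree $m$, because $X^\sharp=p^{-m}G_m^\sharp$ is not nilpotent.

The set $\mathcal Y$ of all $y\in\mathbb C^*$ at which some $\beta_\chi(z(y))$ vanishes is therefore finite and nonempty. It is stable under $y\to p^2/y$. Choose $y\in\mathcal Y$ with $p^2y\notin\mathcal Y$. Then $1/y\notin\mathcal Y$, so $y\ne\pm1$ and $K(y)\ne0$.

None of our characters kills $B(1/y)$, while one of them kills $B(y)$. By the Nullstellensatz there is a $j_0$ with

$$\mathcal A_{j_0}\subset B(1/y)\mathcal A,\qquad\text{and}\qquad \dim B(y)\mathcal A_j<\ell(W)\ \text{ for large }j .\tag{3.13}$$

Choose generic points $\xi_1,\dots,\xi_k$ such that the $B(\xi_i)$ span the values of $B$ and the $B^y(\xi_i)$ span those of $B^y$. Let $\mathcal Q=\mathbb C[b_1,\dots,b_k]$. We let $b_i$ act on $M$ as $B(\xi_i)$, and on $M_\pm=M(W[y^{\pm1}])$ as $B^{y^{\pm1}}(\xi_i)/\epsilon(\xi_i,y)$. By (3.11):

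- $K(y):M_-\to M_+$ and $\pi:M_+\to M$ are $\mathcal Q$-linear;
- $\pi:M_-\to M$ and $\iota:M\to M_+$ commute with each $b_i$ up to a nonzero factor.

Let $J$ be the ideal generated by $\mathcal Q_{j_0}$, and let $I$ be the annihilator of $B(y)M$. The homogeneous ideal $I$ is finitely generated, so multiplying it by a power of $(b_1,\dots,b_k)$ does not change it in large degrees. Moreover $\dim(\mathcal Q/I)_j<\ell(W)$ for large $j$, by (3.13).

By (3.13), $\pi(JM_-)\subset B(1/y)M=\pi K(1/y)\iota M$. Hence $JM_-\subset K(1/y)\iota M+\iota M$. Applying $\pi K(y)$ and using (3.6) and $\pi\iota=0$, we get

$$J\,\pi K(y)M_-\subset B(y)M .\tag{3.14}$$

If $\Gamma(y)\ne0$, then $K(y)$ is onto and $IJ$ kills $M$ in positive degrees. This would give $\dim\mathcal A_j\le\dim(\mathcal Q/I)_j<\ell(W)$ for large $j$, which is absurd. So $\Gamma(y)=0$.

Now let $w\in K(y)M_-$ with $\pi w=0$, and write $w=\iota w_0$. Since $K(1/y)w=0$, we have $B(1/y)w_0=0$. Then (3.13) gives $Jw_0=0$, and so $Jw=0$. Together with (3.14), this shows that $IJ^2$ kills $K(y)M_-=M(\operatorname{Im}K(y))$.

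Let $W'$ be an irreducible quotient of $\operatorname{Im}K(y)$. Then $\mathcal A(W')$ is a graded quotient of $\mathcal Q/IJ^2$, so $\ell(W')<\ell(W)$. ∎

### 3.5 Constant solutions

The remaining case is controlled by the leading coefficient. A *constant solution* is a finite-dimensional space $Z$ with $X\in\operatorname{End}(Z\otimes V)$ satisfying (3.8), where $\tau=p\operatorname{Tr}X$. Thus $\tau$ commutes with $X$, and its generalized eigenspaces are invariant.

Put $g=U_1-p^{-1}$, so that $g^{-1}=U_1-p$. Up to a factor independent of $\theta$, the leading coefficient of (3.3) is

$$X'=p\,gXg=\tau U_1-U_1X-XU_1+p^{-1}X .\tag{3.15}$$

Taking the trace over the last site and using (2.4), we find

$$\tau'=p(\tau-X)+p^{-1}X,\qquad \tau'-X'=p^{-1}g^{-1}(\tau-X)g^{-1}.\tag{3.16}$$

So $(Z\otimes V,X')$ is a constant solution with the same $\Delta$. We record three facts.

(a) If $X$ is the leading coefficient of $K$, then $[X',K(v)]=0$. This is the leading order of (1.2).

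(b) If $Z^0$ is the common kernel of the entries of $X$, the common kernel of the entries of $X'$ is $Z^0\otimes V$. This follows from the spanning property of $g$.

(c) If $(X^\sharp)^r=0$, then $(X'^\sharp)^{2r}=0$. This follows from (3.9) and (3.10).

Let $k_r=(X\cup_1)^r:Z\to Z\otimes V^{\otimes2r}$. Its components span the products of $r$ entries of $X$, and it induces $(X^\sharp)^r$. By (2.2) and (3.8),

$$\cap_{2j-1}k_r=p^{-1}k_{r-1}\tau,\qquad \cap_{2j}k_r=k_{r-1}\tau-\Delta\cup_{2j-1}k_{r-2}.\tag{3.17}$$

**Lemma 6.** *If $X^\sharp$ is nilpotent, every eigenvalue $t$ of $\tau$ satisfies $t^2=\Delta(p^\mu+p^{-\mu})^2$ for some integer $\mu\ge1$.*

*Proof.* Put $c_r=(\cap_1X)^rP_{2r}k_r\in\operatorname{End}Z$. If $(X^\sharp)^r=0$, then $P_{2r}k_r=0$ and $c_r=0$.

Since $\cap_1X=\cap_1\cap_2X\cup_1$, the operator $c_r$ is a combination of complete planar contractions of $k_{2r}$. By (3.17) it is a polynomial $c_r(\tau,\Delta)$, homogeneous of degree $2r$ when $\Delta$ has degree two. Its coefficients depend only on $p$, so we can determine it from examples.

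First take $Z=\mathbb C$ and $V=\mathbb C^2$, with

$$\cup=|12\rangle+p|21\rangle,\qquad\cap=p^{-1}\langle12|+\langle21|,\qquad X=|1\rangle\langle1| .$$

Then $\tau=1$ and $\Delta=0$, and $p^rc_r$ is the diagonal entry of $P_{2r}$ at the word $1212\cdots12$. In the span of the words with $r$ letters of each kind, the vectors killed by all $\cap_i$ form a line with no vanishing coordinate. The same holds for the covectors that kill all $\cup_i$. So $P_{2r}$ has rank one on this span and no zero entries. Hence $c_r(1,0)\ne0$.

Next start from $Z=\mathbb C$ and $X=\pm p^{-1}$, for which $\Delta=1$. Apply (3.15) $\mu-1$ times, where $1\le\mu\le r$. The new $X$ acts as $\pm p^{-\mu}$ on $\operatorname{Im}P_\mu$, so $\tau=X+X^{-1}$ has the eigenvalue $\pm(p^\mu+p^{-\mu})$. Here $k_r$ is a combination of planar diagrams from $\mu-1$ points to $\mu-1+2r$ points. Since $2r>2\mu-2$, each diagram joins two adjacent points among the last $2r$. Hence $c_r=0$.

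We have found $2r$ distinct roots, and therefore

$$c_r(\tau,\Delta)=c_r(1,0)\prod_{\mu=1}^r\big(\tau^2-\Delta(p^\mu+p^{-\mu})^2\big).\qquad∎$$

Say that a constant solution has *finite type* if $\Delta=1$ and $X^\sharp$ is nilpotent. This class is closed under invariant subspaces, quotients and, by (c), dressing.

**Lemma 7.** *On nonzero constant solutions of finite type there is a positive function $h$ that is additive in exact sequences, is unchanged by $X\to-X$, takes finitely many values below any bound, and satisfies $h(Z\otimes V)<2h(Z)$.*

*Proof.* Say that $Z$ has *level* $\mu$ if $\tau$ has a single eigenvalue, equal to $\pm(p^\mu+p^{-\mu})$. By Lemma 6, every $Z$ of finite type is a direct sum of such pieces with $\mu\ge1$.

At level $\mu$ the operator $\tau^2-4$ is invertible. So there is a polynomial $\omega$ in $\tau$ with $\omega+\omega^{-1}=\tau$ and the single eigenvalue $\pm p^\mu$. By (3.8),

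$$\Pi=\frac{X-\omega^{-1}}{\omega-\omega^{-1}}$$

is a projector. Put $Z^-=\operatorname{Im}\Pi$ and $Z^+=\operatorname{Ker}\Pi$. By (3.16) these are the generalized eigenspaces of $\tau'$. They have levels $\mu-1$ and $\mu+1$, with $\omega$ replaced by $p^{-1}\omega$ and $p\omega$. Lemma 6 excludes level zero, so $Z^-=0$ when $\mu=1$.

For $\mu\ge2$, the space $(Z^-)^+$ is the image of

$$\Pi(X'-p^{-1}\omega)\Pi=(\omega^{-1}-\omega)\,\Pi U_1\Pi .$$

This operator has rank $\dim Z$, because $\cap_1\Pi\cup_1=(p^{-1}\omega-p\omega^{-1})/(\omega-\omega^{-1})$ is invertible.

Define $D_0=0$, $D_1=1$ and $D_{\mu+1}=nD_\mu-D_{\mu-1}$. We have shown that $\dim(Z^-)^+=\dim Z$ for $\mu\ge2$, and clearly $\dim Z^++\dim Z^-=n\dim Z$. Induction on $\mu$ gives

$$\dim Z^\pm=\frac{D_{\mu\pm1}}{D_\mu}\dim Z .$$

Descending to level one shows that $\dim Z/D_\mu$ is an integer.

Set $h(Z)=\sqrt\mu\,\dim Z/D_\mu$ at level $\mu$, and extend additively. The required inequality is $\sqrt{\mu+1}+\sqrt{\mu-1}<2\sqrt\mu$. The other properties are immediate. ∎

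### 3.6 The nilpotent case and the end of the proof

**Lemma 8.** *Theorem 1 holds if $X^\sharp$ is nilpotent.*

*Proof.* Suppose first that $\Delta=0$. Then $\tau$ is nilpotent by Lemma 6. For all large $r$ we have $k_r=(1-P_{2r})k_r$. By (3.17), $k_r=T_rk_{r-1}\tau$ for some combination $T_r$ of diagrams. Iterating gives $k_r=0$ for large $r$.

The entries of $X$ therefore have a nonzero common kernel $W^0$. By (a) and (b), $K(v)$ preserves $W^0\otimes V$. So $W^0=W$ and $X=0$, a contradiction.

Thus $\Delta\ne0$, and after rescaling $(W,X)$ has finite type. We use induction on $h(W)$. If $m\le0$, Lemma 3 applies.

Let $m\ge1$. Remove the possible simple zeros of $K$ at $x=\pm1$, obtaining a nowhere vanishing Laurent polynomial $\tilde K$. Its extreme coefficients are invertible and their exponents differ by at least $2m$. So $\det\tilde K$ has a zero $y\in\mathbb C^*$, and the scalar $\tilde K(y)\tilde K(1/y)$ vanishes. Both factors are nonzero intertwiners and commute with $X'$. Hence

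$$h(\operatorname{Im}\tilde K(y))+h(\operatorname{Im}\tilde K(1/y))\le h(W\otimes V)<2h(W).$$

Take an irreducible quotient $W'$ of the image with the smaller $h$. It is a neighbour of $W$. The operator that $X'$ induces on it is invertible, so up to scale it is the leading coefficient of $W'$. Thus $W'$ has finite type and $h(W')<h(W)$. Lemma 1 completes the induction. ∎

Theorem 1 now follows by induction on $\ell(W)$. If $m\le0$, use Lemma 3. If $X^\sharp$ is nilpotent, use Lemma 8. Otherwise use Lemmas 5 and 1. ∎

## 4 Reduced solutions

We now examine the elementary solutions to which Theorem 1 reduces the problem.

### 4.1 The c-number solutions

For $d=1$ no dressing is needed. Here $\tau$ is a number. The trace of (a) over the last site gives $[\tau',K]=0$, and so $[X,K]=0$ by (3.16).

If $X$ is a number, (a) becomes $(p^2-1)X[U_1,K]=0$, so $K$ is scalar. Otherwise multiply (a) on both sides by $1-U_1/\delta$. This gives $K^\circ\otimes X^\circ=X^\circ\otimes K^\circ$, where $\circ$ denotes the part with $\operatorname{Tr}=0$. Hence $K(u)$ lies in the span of $1$ and $X$. By (3.8), it is elementary. This agrees with the description in [4, 6].

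### 4.2 Elementary solutions of dimension $d$

For the model (2.1), label the basis of $V$ by $1,\dots,n$. Then $\operatorname{Tr}E=\sum_i\mathsf m_iE_{ii}$, where the numbers $\mathsf m_i$ are nonzero. Put $k=\lfloor n/2\rfloor$. The number of parameters found in [4] is $N_s=2k(n-k)+1$.

**Theorem 2.** *For $s\ge1$ and every $d\ge1$ there is a family of regular, irreducible, elementary solutions with $\dim W=d$ that depends on*

$$(N_s-3)\,d^2+3\tag{4.1}$$

*free parameters, counted modulo scalar functions and changes of basis in $W$. For $d\ge2$, the members outside a countable union of proper subvarieties do not embed in any iterated dressing of a c-number solution.*

*Proof.* The idempotents of rank $dk$ in $\operatorname{End}(W\otimes V)$ form a smooth variety of dimension $d^2(N_s-1)$. Requiring $\operatorname{Tr}E$ to be a number imposes $d^2-1$ equations.

These equations are solved by the idempotent $E_0$ whose only nonzero entries are

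$$E_{11}=\dots=E_{kk}=1,\qquad E_{1,n-1}=A,\qquad E_{1n}=C,\qquad A,C\in\operatorname{End}W .\tag{4.2}$$

This uses $n\ge3$, so that $n-1>k$. Take $A=\operatorname{diag}(a_1,\dots,a_d)$ invertible, with $a_i/a_j\notin\{1,\mathsf m_1/\mathsf m_{n-1}\}$ for $i\ne j$. Let all entries of $C$ equal $1$. Then $A$ and $C$ generate $\operatorname{End}W$, so $E_0$ is irreducible.

The tangent vectors at $E_0$ are the commutators $[H,E_0]$. A linear relation among the differentials of our equations is therefore a traceless $Y\in\operatorname{End}W$ such that $Y\otimes\operatorname{diag}(\mathsf m_i)$ commutes with $E_0$. This requires

$$\mathsf m_1YA=\mathsf m_{n-1}AY,\qquad \mathsf m_1YC=\mathsf m_nCY .$$

The first equation makes $Y$ diagonal and the second makes it scalar, so $Y=0$. Thus $E_0$ is a smooth point of a component of dimension $d^2(N_s-2)+1$.

The irreducible $E$ form a dense open subset of this component, and $PGL(W)$ acts freely on it. Their classes depend on $(N_s-3)d^2+2$ parameters, and $\zeta$ adds one more. No parameter is lost in passing to (3.2). Indeed, $K$ up to a scalar function determines the span of $1$ and $E$, hence $E$ up to $E\to1-E$, and then $\zeta$. For all but one value of $\zeta$ the number $K(0)$ is nonzero, which is regularity. This proves (4.1).

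Suppose such a solution embeds in an $L$-fold dressing of a c-number solution with leading coefficient $X_0$. The dressed leading coefficient $X_L$ depends only on $X_0$ and $L$. By (b), its entries have no common kernel. Its restriction to $W$ is therefore nonzero, and so is proportional to $E$ plus a number.

For given $L$ and $X_0$, the operator $X_L$ has finitely many irreducible constituents. Since $X_0$ matters only up to scale, these $E$ form countably many algebraic families, each with at most $n^2-1$ parameters modulo conjugation. For $d\ge2$ and $n\ge3$,

$$(N_s-3)d^2+2\ \ge\ 2n^2-8\ >\ n^2-1 .\qquad∎$$

For the biquadratic chain, $s=1$, the count is $2d^2+3$. The five-parameter solution of [4] is thus the first of a sequence with $5,11,21,35,\dots$ parameters.

Formula (4.2) gives a solution for every pair $(A,C)$, and changes of basis in $W$ act by simultaneous conjugation. A list of normal forms for $s\ge1$ would therefore include the classification of irreducible pairs of matrices.

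## 5 Conclusion

When $e^\eta$ is not a root of unity, every irreducible finite-dimensional reflection matrix of the spin-$s$ Temperley-Lieb model comes from the algebraic relations (3.1). The corresponding impurity is an invariant sector of finitely many inhomogeneous sites attached to an elementary boundary. For $s\ge1$, irreducible elementary boundaries exist in every dimension, and their number of parameters grows quadratically with $d$.

We have not treated roots of unity, matrices with $\det K\equiv0$, or extensions between irreducible solutions. Theorem 1 also does not assert that the data in (3.4) are unique. It would be interesting to know whether the invariant subspace can always be chosen as a product of fused sites, as in the spin-$\frac12$ result of [15].
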